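\documentclass[12pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HM{\mathrm{HM}}
\def\val{\mathrm{val}}
\def\eps{\varepsilon}

\numberwithin{theorem}{section}
\numberwithin{lemma}{section}

\title{Approximating Consumer Rationality\\ using Nested Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Houtman--Maks index of a consumer is the largest number of her $n$ purchases that one utility function can explain. It is polynomial time computable with two commodities, NP-hard with three, and inapproximable within $n^{1-\eps}$ when the number of commodities is unrestricted. We ask how well it can be approximated when that number is fixed.
Our main result is an algorithm for three commodities. If prices and quantities are integers of size at most $\Phi$ then, for every $\eps>0$, the index can be approximated within $O(\Phi^{\eps})$ in polynomial time. On polynomially bounded data this gives every ratio $n^{\eps}$. The guarantee is nearly best possible: on the same data, a ratio $2^{(\log n)^{1-\eps}}$ would give quasi-polynomial algorithms for NP.
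Larger markets behave differently. With five commodities, or with four and large numbers, the index encodes {\sc max 2-csp}, so the Projection Games Conjecture makes a fixed power of $n$ unavoidable.
\end{abstract}

\section{Introduction}

Could a given record of purchases have been made by a utility-maximising consumer? Revealed preference theory~\cite{Sam38} answers this question without assuming a form for the utility function. In a market with $d$ commodities, an \emph{observation} is a pair $z=(x,p)$ of non-negative vectors in $\R^d$, recording that the bundle $x$ was bought at the prices $p$. A \emph{data-set} is a set of $n$ observations. For $z=(x,p)$ and $z'=(x',p')$, put
\[
a(z,z')=p\cdot(x'-x).
\]
If $a(z,z')<0$ then the consumer passed over $x'$ to buy the dearer bundle $x$, and we draw an arc from $z$ to $z'$. These arcs form the \emph{preference graph}. Two opposite arcs form a \emph{digon}.

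As in Boodaghians and Vetta~\cite{BV15}, we assume there are no ties: $a(z,z')\neq0$ for distinct observations. In particular, the bundles are distinct. By Afriat's theorem~\cite{Afr67}, a data-set is then explained by some utility function, or \emph{rationalisable}, exactly when its preference graph is acyclic.

\subsection{Approximating a Measure of Rationality}

Real data-sets usually contain cycles, so one wants to know how much of the data is rational. Houtman and Maks~\cite{HM85} proposed the size $\HM(S)$ of a largest rationalisable subset of the data-set $S$.

\vspace{1em}
\noindent\textbf{MAXIMUM RATIONAL SUBSET}\\
\textbf{Instance:} A set $S$ of $n$ observations with entries in $\{0,1,\dots,\Phi\}$.\\
\textbf{Problem:} Find a rationalisable subset of $S$ of maximum size.
\vspace{1em}

In practice the index is computed by integer programming~\cite{DR23,HH26}. Smeulders et al.~\cite{SSCD14} proved that it cannot be approximated within $O(n^{1-\eps})$ unless $P=NP$, using markets whose number of commodities grows with $n$. Budget experiments, by contrast, typically have two or three commodities. Boodaghians and Vetta~\cite{BV15} showed that the exact problem is polynomial for $d=2$ and NP-hard for $d=3$. They phrase it in terms of the number of \emph{deleted} observations, a case of {\sc directed feedback vertex set}; for approximation of that problem see~\cite{Sey95,OAI26}. They also suggest that approximation becomes easier as the number of commodities falls. We examine this suggestion for the index itself, for which we know of no earlier approximation guarantee that exploits a fixed $d\ge3$.

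The table summarises the results. In it, $\eps>0$ is arbitrary, $c=c(d)$ and $\delta$ are positive constants, and PGC is the Projection Games Conjecture~\cite{Mos15}. We call data \emph{small} if $\Phi\le n^{O(1)}$.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Commodities & Achievable ratio & Hard ratio\\
\hline
$2$ & $1$ \ \cite{BV15} & \\
$3$ & $O(\Phi^{\eps})$, so $n^{\eps}$ on small data & $2^{(\log n)^{1-\eps}}$, on small data\\
$4$ & $O(n^{1-c})$ & $n^{\delta}$ under PGC\\
fixed $d\geq 5$ & $O(n^{1-c})$ & $n^{\delta}$ under PGC, on small data\\
unrestricted & $n$ & $n^{1-\eps}$ \ \cite{SSCD14}\\
\hline
\end{tabular}
\end{center}

The main contribution is the three-commodity algorithm (Section~\ref{sec:alg}). Together with the hardness result of Section~\ref{sec:hard}, it shows that on small data the best ratio for three commodities lies below every power of $n$, but only just. For five or more commodities, the best ratio lies between two powers $n^\delta$ and $n^{1-c}$ if PGC holds (Sections~\ref{sec:general} and~\ref{sec:more}).

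The closest algorithmic precedent we know is the $n^\eps$-approximation of Fox and Pach~\cite{FP11} for independent sets of curves in the plane, which uses planar separators. We use the fact that a rational consumer defines a nested family of convex sets. We pass to a limit of such families, and exploit the fact that a convex set in $\R^3$ has only countably many facets and sharp edges.

Two cases are left open: three commodities with exponentially large entries, where our guarantee is no better than $O(n^{1-c})$, and four commodities with small data. Also, the constants in the algorithm come from a compactness argument, and we make no claim that it is practical.

\section{The General Case: Any Fixed Number of Commodities}\label{sec:general}

We first observe that, in our constructions, the signs of prices and quantities need little attention.

\begin{lemma}\label{lem:prices}
Let $\xi_i,\pi_i\in\Z^d$ have entries of absolute value at most $B$, and let the last entry of each $\pi_i$ be positive. Then there are $d$-commodity observations $z_i$, with positive prices and $\Phi=O(dB^2)$, such that $a(z_i,z_j)=\pi_i\cdot(\xi_j-\xi_i)$.
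\end{lemma}
\begin{proof}
Replace each $\xi$ and each $\pi$ by
\[
\Big(\xi^1,\dots,\xi^{d-1},\ \xi^d-2B\sum_{l<d}\xi^l\Big)
\quad\text{and}\quad
\big(\pi^1+2B\pi^d,\dots,\pi^{d-1}+2B\pi^d,\ \pi^d\big).
\]
This preserves inner products and makes the prices positive. Then add $2dB^2$ to every quantity. \qed
\end{proof}

Next we show that the $n^{1-\eps}$ barrier disappears whenever $d$ is fixed. This only combines known tools: the Ramsey argument of Alon et al.~\cite{APPRS05} and the clique removal method of Boppana and Halld\'orsson~\cite{BH92}; see also~\cite{BTTW20}. A set of observations is a \emph{clique} if every two of them form a digon.

\begin{lemma}\label{lem:ramsey}
For each $d$ there is a $c\in(0,1)$ such that, among any $m\ge1$ observations, we can find in polynomial time an acyclic set $I$ and a clique $C$ with $|I||C|\ge m^c$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be disjoint non-empty sets of observations, and consider the budget hyperplanes $\{y:p\cdot(y-x)=0\}$ of $B$. By Chazelle~\cite{Cha93}, we can cover $\R^d$ in polynomial time by $O_d(1)$ closed, possibly unbounded, simplices whose interiors each meet at most half of these hyperplanes. Some simplex holds a constant fraction of the bundles of $A$, and none of these bundles lies on one of the hyperplanes. Hence there are subsets of $A$ and $B$, of relative size at least $\beta=\beta(d)>0$, between which the sign of $a$ from $B$ to $A$ is constant.

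For $m\ge2$, halve the observations and apply this once in each direction. We get disjoint sets $A',B'$ of size at least $\beta^2m/3$, with both signs constant. Recurse on each. If the pairs across are digons, unite the two cliques and keep the larger acyclic set. Otherwise, unite the two acyclic sets and keep the larger clique. In both cases $|I||C|$ is at least the sum of the two products. Choosing $c$ with $2(\beta^2/3)^c=1$ completes the induction. \qed
\end{proof}

\begin{theorem}\label{thm:fixed}
For each fixed $d$, {\sc maximum rational subset} has a polynomial time $O(n^{1-c})$-approximation algorithm, where $c=c(d)>0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ramsey}, delete the clique, and repeat until nothing is left. Output the largest acyclic set $I$ that was found. A clique deleted when $m$ observations remain has size at least $m^c/|I|$. So the number of cliques is at most $|I|\sum_{m=1}^n m^{-c}=O(|I|\,n^{1-c})$. An acyclic set meets each clique at most once. \qed
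\end{proof}

\section{The Case of Three Commodities: An Algorithm}\label{sec:alg}

The plan is to divide and conquer. We look for an ordered family of regions such that no arc leads from a later region to an earlier one; acyclic sets chosen in the separate regions can then be united. We prove that there is always such a family which retains much of an optimal solution, and in which each region is much simpler than the whole. The family is found by exhaustive search.

\subsection{Ladders}

Fix $\eps\in(0,1]$. We work in the box $Z=[-1,1]^3\times[-2,2]^3$, with points $z=(x,p)$ and the same function $a$. The \emph{width} of a set $C$ is
\[
w(C)=\sup\{|a(z,z')|:z,z'\in C\}.
\]
Any data-set can be moved into $Z$.

\begin{lemma}\label{lem:rescale}
Given a three-commodity data-set $S$ with $w(S)>0$, we can compute in polynomial time a map from $S$ to $Z$ that divides every value of $a$ by $w(S)$.
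\end{lemma}
\begin{proof}
Fix $z_0\in S$. Among the differences $x_j-x_0$, choose a basis $(b_l)$ of their span that has maximum volume. By Cramer's rule, the coordinate vector $\xi_j$ of $x_j-x_0$ in this basis has entries in $[-1,1]$. Let $\pi_i$ have entries $p_i\cdot b_l/w(S)$. Each $p_i\cdot b_l$ is a difference of two values of $a$, so these entries lie in $[-2,2]$. Pad both vectors with zeros, if necessary, and map $z_i$ to $(\xi_i,\pi_i)$. \qed
\end{proof}

A \emph{ladder} is a finite sequence $C_1,\dots,C_s$ of subsets of $Z$, called \emph{rungs}, such that
\[
a(z,z')>0\qquad\text{whenever } z\in C_r,\ z'\in C_{r'}\text{ and } r'<r.
\]
The rungs are disjoint, because $a(z,z)=0$. A union of acyclic subsets of the rungs is acyclic. Given a probability measure $\nu$ on $Z$ and a number $\theta\in(0,\frac12]$, we say that a ladder is \emph{$\theta$-good} if
\begin{enumerate}
\item[(i)] each rung has mass less than $\theta$ or width less than $\theta$, and
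\item[(ii)] the total mass of the rungs exceeds $\theta^{\eps}$.
\end{enumerate}
Thus a good ladder gains a factor $\theta$ in simplicity and pays only $\theta^\eps$ for it. We are free to choose $\theta$ after seeing $\nu$, and this freedom is what makes a limit argument effective.

\subsection{Faces of Convex Sets}

Let $K\subset\R^3$ be non-empty, compact and convex. A unit vector $u$ is a \emph{normal} of $K$ at $y\in K$ if $u\cdot(y'-y)\ge0$ for all $y'\in K$. The points at which $u$ is a normal form a face $F(u)$. We regard a single point as a segment, and as its own endpoint. The next lemma is classical; compare Anderson and Klee~\cite{AK52}. It is the only place where the algorithm needs the dimension to be three.

\begin{lemma}\label{lem:faces}
There are countably many \emph{exceptional} planes and lines for $K$ with the following properties.
\begin{enumerate}
\item[(a)] Every two-dimensional face $F(u)$ lies in an exceptional plane.
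\item[(b)] If $F(u)$ is a segment and $y\in F(u)$ is on no exceptional line, then either $y$ is an endpoint of $F(u)$ or $u$ is the only normal at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=F(u)$ have relative interior $F^\circ$. All points of $F^\circ$ have the same normals, and these are orthogonal to $F$. Put
\[
U_F=\{y-\lambda v:\ y\in F^\circ,\ \lambda>0,\ v\text{ is a normal at }y\}.
\]
The point of $K$ nearest to $y-\lambda v$ is $y$. Distinct faces have disjoint relative interiors, so the sets $U_F$ are pairwise disjoint.

If $F$ is two-dimensional, then $U_F$ has non-empty interior. The same holds if $F$ is one-dimensional and the points of $F^\circ$ have a second normal, because their normals then generate a two-dimensional cone. (If the second normal is $-u$, then $K=F$ and every direction orthogonal to $F$ is a normal.) So there are only countably many faces of these two kinds. Declare their affine hulls to be exceptional. \qed
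\end{proof}

\subsection{Ladders in the Limit}

List a rationalisable data-set from best to worst, and let $K_t$ be the convex hull of the first $t$-fraction of the bundles. The earlier bundles lie in $K_t$, and no point of $K_t$ is cheaper than a later bundle at that bundle's prices. The next lemma assumes only these two properties.

Let $T$ be the set of dyadic rationals in $(0,1)$. Given convex sets $K_t$, for $t\in T$, define
\[
X_t=\{(x,p)\in Z: x\in K_t\},\qquad
P_t=\{(x,p)\in Z: p\cdot(y-x)\ge0\text{ for all }y\in K_t\}.
\]
Also put $X_1=P_0=Z$. Observe that $a(z,z')\geq0$ for $z\in P_t$ and $z'\in X_t$.

\begin{lemma}\label{lem:limit}
Let $\nu$ be a Borel probability measure on $Z$, and let $(K_t)_{t\in T}$ be an increasing family of non-empty compact convex sets. Suppose $\nu(X_t)\ge t$ and $\nu(P_t)\ge1-t$ for all $t\in T$. Then, for some $\theta$, there is a $\theta$-good ladder with compact rungs.
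\end{lemma}
\begin{proof}
Call a Borel set \emph{thin} if, for every $\theta>0$, it can be partitioned into a ladder of Borel sets of width less than $\theta$. Suppose a thin set has mass $m>0$. Take $\theta\le\frac12$ with $\theta^\eps<m/2$, and replace each rung by a compact subset having at least half its mass. The result is $\theta$-good. So we may assume that every thin set is null.

\smallskip
\noindent\emph{Step 1: Degenerate observations.}
The set $\{p=0\}$ has width zero. So does $\{x\in\Pi,\ p\perp\Pi\}$, for each plane $\Pi$. Hence these sets are null.

Next take a line $\ell=\{x_0+sv:s\in\R\}$, and split $\{x\in\ell\}$ according to the sign of $p\cdot v$. On this set $a(z,z')=(p\cdot v)(s'-s)$. The part with $p\cdot v=0$ has width zero. Each of the other two parts is thin: cut the range of $s$ into short intervals, listed in decreasing or increasing order respectively. So $\{x\in\ell\}$ is null.

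Since $T$ is countable, we may therefore discard a null set and assume the following of every $z=(x,p)$. The vector $p$ is non-zero; the plane $\Pi(z)=\{y:p\cdot(y-x)=0\}$ is not exceptional for any $K_t$; and $x$ lies on no exceptional line of any $K_t$. Write $u(z)=p/\|p\|$. For $z\in P_t$, the set $F_t(z)=K_t\cap\Pi(z)$ is empty or a segment. Lemma~\ref{lem:faces} gives:
\begin{equation}\label{eq:key}
\parbox{0.84\textwidth}{If $z\in P_t$, $z'\in X_t$ and $a(z,z')=0$, then either $x'$ is an endpoint of $F_t(z)$, or $u(z)$ is the only normal of $K_t$ at $x'$.}
\end{equation}
The endpoints, taken in lexicographic order, and the unique normal are Borel functions on Borel domains. So all sets defined below are Borel.

\smallskip
\noindent\emph{Step 2: The set $Y=X_t\cap P_t$ is null for each $t\in T$.}
We have $a\geq0$ on $Y\times Y$, and $u(z)$ is a normal of $K_t$ at $x$ for each $z\in Y$. Let $Y_1$ consist of those $z\in Y$ for which it is the only normal there, and let $Y_2=Y\setminus Y_1$.

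If $z,z'\in Y_1$ and $a(z,z')=0$, then $u(z)$ is a normal at $x'$, so $u(z)=u(z')$. Hence any finite partition of $Y_1$ according to the value of $u$ is a ladder. Furthermore,
\[
0\le u(z)\cdot(x'-x)\le (u(z)-u(z'))\cdot(x'-x),
\]
so a set on which $u$ varies little has small width. Thus $Y_1$ is thin.

If $z\in Y_2$, then $x$ is an endpoint of $F_t(z)$, by \eqref{eq:key} with $z'=z$. Fix an integer $j\ge1$ and a cube of diameter less than $1/j$. Consider those $z\in Y_2$ for which $x$ is in the cube and $F_t(z)$ has length $0$ or more than $1/j$. If two of them have $a(z,z')=0$ then, by \eqref{eq:key}, $x'$ is an endpoint of $F_t(z)$, which forces $x'=x$. So partitioning according to the value of $x$ gives a ladder, and this set is thin. Countably many such sets cover $Y_2$. Thus $Y$ is null.

\smallskip
\noindent\emph{Step 3: Separating consecutive windows.}
By Step~2 we may discard a further null set, so that every remaining $z$ is in exactly one of $X_t$ and $P_t$, for each $t\in T$. Moreover, $\nu(X_t)=t$. Take a large integer $L$, put $N=2^L$, and define the \emph{windows}
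\[
W_k=P_{(k-1)/N}\cap X_{k/N},\qquad k=1,\dots,N.
\]
They partition the remaining points, and each has mass $1/N$. We will select mass $\Omega(1/L^2)$ on which the windows form a ladder.

The interval $[(k-1)/N,k/N]$ lies in $L$ dyadic intervals of length at most $\frac12$. Let $T_k^-$ be the set of their left endpoints in $T$, and $T_k^+$ the set of their right endpoints in $T$. For $z=(x,p)\in W_k$, define two small sets:
\begin{itemize}
\item $E(z)$ contains the endpoints of $F_t(z)$, for each $t\in T_k^-$;
\item $U(z)$ contains the normal of $K_t$ at $x$, for each $t\in T_k^+$ for which there is exactly one.
\end{itemize}
Then $|E(z)|\le2L$ and $|U(z)|\le L$. For $t\in T_k^-$ we have $z\in P_t$, so $z\notin X_t$; hence $x\notin E(z)$. For $t\in T_k^+$ we have $z\in X_t$, so $z\notin P_t$; hence $u(z)\notin U(z)$.

Now let $z\in W_k$ and $z'\in W_{k'}$ with $k'<k$. The two corresponding intervals lie in sibling dyadic intervals, whose common endpoint $t$ belongs to both $T_{k'}^+$ and $T_k^-$. So $z\in P_t$ and $z'\in X_t$. By \eqref{eq:key},
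\begin{equation}\label{eq:conflict}
a(z,z')>0\quad\text{unless}\quad x'\in E(z)\ \text{ or }\ u(z)\in U(z').
\end{equation}

We eliminate both exceptions by random selection. Partition $\R^3$ into congruent cubes. If they are small enough then, on a set of mass at least $\frac12$, the cube containing $x$ misses $E(z)$ and the cube containing $u(z)$ misses $U(z)$. Form two independent random unions of cubes, $\mathcal A$ and $\mathcal B$, each including every cube independently with probability $1/(4L)$. \emph{Select} $z$ if
\[
x\in\mathcal A,\qquad E(z)\cap\mathcal A=\emptyset,\qquad
u(z)\in\mathcal B,\qquad U(z)\cap\mathcal B=\emptyset.
\]
Each $z$ in the above set of mass $\frac12$ is selected with probability at least $(\frac1{4L}\cdot\frac12)^2$. So some outcome selects mass at least $1/(128L^2)$.

Neither exception in \eqref{eq:conflict} can occur between selected points. Hence the selected parts of $W_1,\dots,W_N$ form a ladder. Pass to compact subsets of total mass more than $1/(256L^2)$, and put $\theta=2/N$. Every rung has mass less than $\theta$. For large $L$ we have $1/(256L^2)>\theta^\eps$, so the ladder is $\theta$-good. \qed
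\end{proof}

\subsection{A Polynomial Time Algorithm}

To use Lemma~\ref{lem:limit} we need rungs of bounded complexity. A \emph{$\gamma$-cell} is a closed cube in the grid of side $\gamma$ on $Z$.

\begin{lemma}\label{lem:finite}
There is a $\gamma=2^{-m}$, depending only on $\eps$, with the following property. Let $A\subset Z$ be finite and non-empty, and ordered so that $a(z,z')\ge0$ whenever $z'$ precedes $z$. Then the uniform measure on $A$ has a $\theta$-good ladder, for some $\theta\in[\gamma,\frac12]$, whose rungs are unions of $\gamma$-cells.
\end{lemma}
\begin{proof}
Suppose that, for every $m$, some set $A_m$ is a counterexample for $\gamma=2^{-m}$. Let $\nu_m$ be its uniform measure. For $t\in T$, let $K_{m,t}$ be the convex hull of the points $x$ of the first $\lceil t|A_m|\rceil$ members of $A_m$. These members have mass at least $t$. The members from position $\lceil t|A_m|\rceil$ onwards have mass at least $1-t$, and satisfy $p\cdot(y-x)\ge0$ for all $y\in K_{m,t}$.

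By weak compactness and the Blaschke selection theorem, we may pass to a subsequence along which $\nu_m$ converges weakly to some $\nu$, and each $K_{m,t}$ converges in Hausdorff distance to some $K_t$. The family $(K_t)$ is increasing. For $\eta>0$ and large $m$, the closed sets
\[
\{\mathrm{dist}(x,K_t)\le\eta\}\qquad\text{and}\qquad
\Big\{\min_{y\in K_t}p\cdot(y-x)\ge-\eta\Big\}
\]
have $\nu_m$-mass at least $t$ and $1-t$ respectively. The same bounds therefore hold for $\nu$. Letting $\eta\to0$, we see that Lemma~\ref{lem:limit} applies. Let $C_1,\dots,C_s$ be the compact $\theta$-good ladder it provides.

Let $B_r$ be the union of the $2^{-l}$-cells that meet $C_r$. This closed set contains a neighbourhood of $C_r$ in $Z$, and it decreases to $C_r$ as $l$ grows. All the inequalities defining a good ladder are strict. So, by compactness and the continuity of $a$, for some fixed $l$ the sets $B_r$ form a $\theta$-good ladder for $\nu$. Weak convergence gives
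\[
\limsup_m\nu_m(B_r)\le\nu(B_r)\qquad\text{and}\qquad\liminf_m\nu_m(B_r)\ge\nu(C_r).
\]
So this ladder is $\theta$-good for $\nu_m$ when $m$ is large. Once $m\ge l$ and $2^{-m}\le\theta$, this contradicts the choice of $A_m$. \qed
\end{proof}

The algorithm takes a set $S$ of observations and a depth bound $h$.

\vspace{1em}
\noindent\textbf{SOLVE}$(S,h)$
\begin{enumerate}
\item If $S$ is rationalisable, return $S$. Otherwise, if $h=0$, return $\emptyset$.
\item Map $S$ into $Z$ by Lemma~\ref{lem:rescale}. For each union $B$ of $\gamma$-cells, let $S_B$ be the set of observations mapped into $B$, and compute $I_B=\textsc{solve}(S_B,h-1)$.
\item Among all unions of some of the sets $I_B$, return a largest rationalisable one.
\end{enumerate}

\begin{lemma}\label{lem:solve}
Suppose $S$ has a rationalisable subset $A$ of size $k\ge1$. Let $W\ge\max\{\gamma,w(S)\}$ satisfy $kW\le\gamma2^h$. Then {\sc solve}$(S,h)$ returns at least $\gamma k/(kW)^{\eps}$ observations.
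\end{lemma}
\begin{proof}
We use induction on $h$. If $S$ is rationalisable, the claim holds because $(kW)^\eps\ge\gamma$. Otherwise some value of $a$ is a negative integer. So $W\ge1$, and hence $h\ge1$.

Order $A$ topologically, and apply Lemma~\ref{lem:finite} to its image in $Z$. Let $B_1,\dots,B_s$ be the resulting $\theta$-good ladder, and let $k_r$ members of $A$ be mapped into $B_r$. Put $W_r=\theta W$ if $B_r$ has width less than $\theta$, and $W_r=W$ otherwise. In the second case $k_r<\theta k$. So, in both cases,
\[
W_r\ge\max\{\gamma,w(S_{B_r})\}\qquad\text{and}\qquad k_rW_r\le\theta kW\le\gamma2^{h-1}.
\]
The sets $I_{B_r}$ are disjoint, and their union is rationalisable because the $B_r$ form a ladder. By induction, the size of this union is at least
\[
\sum_r\frac{\gamma k_r}{(\theta kW)^\eps}\ \ge\ \frac{\gamma\,\theta^\eps k}{(\theta kW)^\eps}\ =\ \frac{\gamma k}{(kW)^\eps}.
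\]
The union is one of those examined in step~3 of {\sc solve}. \qed
\end{proof}

The input has width at most $W=3\Phi^2$. Since its bundles are distinct, $n\le(\Phi+1)^3$. Run {\sc solve} with $h=\lceil\log_2(nW/\gamma)\rceil$. By Lemma~\ref{lem:solve}, the approximation ratio is at most $(nW)^\eps/\gamma=O(\Phi^{5\eps})$.

Each call does polynomial work and makes a constant number of recursive calls, so the running time is polynomial in $\Phi$. We may assume $\Phi^\eps<n$, as otherwise a single observation is already a $\Phi^\eps$-approximation. The running time is then polynomial in $n$. Replacing $\eps$ by $\eps/5$, we obtain our main theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$, {\sc maximum rational subset} in a three-commodity market has a polynomial time $O(\Phi^\eps)$-approximation algorithm. In particular, for all constants $b,\eps>0$, it can be approximated within $O(n^\eps)$ on data with $\Phi\le n^b$. \qed
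\end{theorem}

\section{The Case of Three Commodities: Hardness}\label{sec:hard}

We now show that little room is left for improvement. The proof has two parts. First we create a constant gap. Then we amplify it by lexicographic products, a standard method for independent sets (see, for example,~\cite{BS92}). The work lies in doing both with three commodities and small numbers.

We describe an observation by a triple $(y,g,h)$, with $y,g\in\R^{d-1}$ and $h\in\R$. This stands for $\xi=(y,h)$ and $\pi=(g,1)$ in Lemma~\ref{lem:prices}, so that
\[
a(z_i,z_j)=h_j-h_i+g_i\cdot(y_j-y_i).
\]
A set of triples is \emph{$B$-bounded}, for an integer $B\geq1$, if it has no ties, all its entries are integers, and always $\|y\|_\infty,\|g\|_\infty\le B$ and $|h|\le B^2$. Let $\alpha(G)$ denote the independence number of a graph $G$.

\begin{lemma}\label{lem:base}
Given a graph $G$ with $N$ vertices and $m\ge1$ edges, we can construct an $N^{O(1)}$-bounded set $S$ of $N+2m$ triples, with $d=3$, such that $\HM(S)=\alpha(G)+m$.
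\end{lemma}
\begin{proof}
Number the vertices and the edges from $1$. For each vertex $u$, and for each edge $e$ and each end $w$ of $e$, take
\begin{align*}
z_u&:\quad y=(u,0),& g&=(-2u,\,-N^2-1),& h&=u^2,\\
z_{e,w}&:\quad y=(0,e),& g&=\big(-2w,\,-(w^2-\tfrac12)/e\big),& h&=0.
\end{align*}
Then
\begin{align*}
a(z_u,z_{u'})&=(u'-u)^2,& a(z_u,z_{e,w})&=u^2-(N^2+1)e,\\
a(z_{e,w},z_u)&=(u-w)^2-\tfrac12,& a(z_{e,w},z_{e',w'})&=(w^2-\tfrac12)(e-e')/e.
\end{align*}
For distinct observations these values have absolute value at least $1/(2m)$, except that they vanish for the two observations of one edge.

Put $\eta=1/(16Nm)$. For each edge $e$ with ends $u<v$, modify $z_{e,u}$ by adding $\eta$ to the first entry of $y$ and $\eta(u+v)$ to $h$. No value of $a$ changes by more than $4N\eta=1/(4m)$, and now
\[
a(z_{e,u},z_{e,v})=a(z_{e,v},z_{e,u})=\eta(u-v)<0.
\]
So the digons are the consecutive pairs of the paths $z_u,z_{e,u},z_{e,v},z_v$. They form the graph obtained from $G$ by subdividing each edge twice, whose independence number is $\alpha(G)+m$~\cite{Pol74}. Every other arc goes from a vertex observation to an edge observation, or from an edge to a later edge. Hence a set is acyclic exactly when it contains no digon.

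Finally, replace each $(y,g,h)$ by $(sy,sg,s^2h)$ and round to integers. Scaling multiplies $a$ by $s^2$, and rounding changes it by $O(sN^2)$. As $|a|\geq\eta$ before scaling, some $s=N^{O(1)}$ preserves all signs. \qed
\end{proof}

\begin{lemma}\label{lem:product}
Let $d\le3$, let $S$ be $B$-bounded and let $S'$ be $B'$-bounded. We can construct an $11B^2B'$-bounded set $S[S']$, indexed by $S\times S'$, in which the value of $a$ from $(i,k)$ to $(j,l)$ has the sign of $a(z_i,z_j)$ if $i\ne j$, and equals $a(z'_k,z'_l)$ if $i=j$. Moreover, $\HM(S[S'])=\HM(S)\,\HM(S')$.
\end{lemma}
\begin{proof}
Put $s=10BB'$ and give the pair $(i,k)$ the triple
\[
\big(sy_i+y'_k,\ \ sg_i+g'_k,\ \ s^2h_i+h'_k-s\,g_i\cdot y'_k\big).
\]
Its entries satisfy the stated bound. On expanding, the value of $a$ from $(i,k)$ to $(j,l)$ is
\[
s^2a(z_i,z_j)+a(z'_k,z'_l)+s\big[(g_i-g_j)\cdot y'_l+g'_k\cdot(y_j-y_i)\big].
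\]
For $i=j$ only the middle term remains. For $i\neq j$ the first term has absolute value at least $s^2$, while the others total at most $6B'^2+8sBB'<s^2$. It follows that a subset of $S\times S'$ is acyclic exactly when its projection to $S$ and all its fibres are acyclic. This gives the formula for $\HM$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
There is a constant $b$ such that, on three-commodity data with $\Phi\le n^b$, no polynomial time algorithm approximates {\sc maximum rational subset} within
\begin{enumerate}
\item[(a)] any constant, unless $P=NP$;
\item[(b)] $2^{(\log n)^{1-\eps}}$ for any fixed $\eps>0$, unless NP has quasi-polynomial time algorithms.
\end{enumerate}
\end{theorem}
\begin{proof}
There are constants $\Delta$ and $\kappa_0>1$ for which it is NP-hard to distinguish $\alpha(G)\ge k$ from $\alpha(G)\le k/\kappa_0$ in graphs of maximum degree at most $\Delta$~\cite{PY91,ALMSS98}. We may assume $k\ge N/(\Delta+1)$, so that $m=O(k)$. Lemma~\ref{lem:base} then gives an NP-hard gap $\kappa>1$ for sets $S$ of $n_0$ triples that are $B$-bounded with $B=n_0^{O(1)}$.

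Put $S_1=S$ and $S_{r+1}=S[S_r]$. By Lemma~\ref{lem:product}, the set $S_r$ has $n=n_0^r$ members, is $(11B^2)^r$-bounded, and has gap $\kappa^r$. By Lemma~\ref{lem:prices} it is a data-set with $\Phi\le n^b$, where $b$ does not depend on $r$.

A large constant $r$ proves (a). For (b), take $r=\lceil(\log n_0)^j\rceil$ for a large constant $j$. The reduction takes quasi-polynomial time, and $\log n\le r^{1+1/j}$. So the gap is $2^{\Omega((\log n)^{j/(j+1)})}$. \qed
\end{proof}

\section{The Case of Four or More Commodities}\label{sec:more}

With more commodities, the data can encode an arbitrary two-variable constraint problem.

\vspace{1em}
\noindent\textbf{MAX 2-CSP}\\
\textbf{Instance:} \parbox[t]{11.5cm}{$N$ left variables, $N$ right variables, a label set $\{1,\dots,q\}$, and at most $N$ constraints. Each constraint names a left variable $u$, a right variable $v$, and a set of allowed label pairs $(\alpha,\beta)$.}\\[0.3em]
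\textbf{Problem:} \parbox[t]{11.5cm}{Find the largest number, $\val$, of constraints satisfied by one labelling.}
\vspace{1em}

The Projection Games Conjecture~\cite{Mos15} implies that $\val$ is NP-hard to approximate within $(Nq)^\delta$, for some $\delta>0$. We use only this consequence, and only in the final theorem. Both reductions create one observation for each way of satisfying a constraint, as in Feige et al.~\cite{FGLSS96}. For observations $i$ and $j$, the symbol $\Delta f$ stands for $f_j-f_i$.

\begin{lemma}\label{lem:four}
Given an instance of {\sc max 2-csp}, we can construct in polynomial time a four-commodity data-set $S$ with $\HM(S)=\val$.
\end{lemma}
\begin{proof}
Number the variables and constraints from $1$. Take an observation for each constraint $e$, on $u$ and $v$ say, and each allowed pair $(\alpha,\beta)$.

For $d=2$, the triples $(f,-2f,f^2)$ give $a=(\Delta f)^2$, and the triples $(f,2f,-f^2)$ give $a=-(\Delta f)^2$. Use the first kind for $v$, the second for $\beta$ and the first for $e$, and combine them in this order by Lemma~\ref{lem:product}. We obtain integers $(y_i,g_i,h_i)$ such that
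\[
Q_{ij}=h_j-h_i+g_i(y_j-y_i)
\]
is negative if $\Delta v=0\ne\Delta\beta$, is zero if $\Delta v=\Delta\beta=\Delta e=0$, and is positive otherwise.

Choose an integer $\lambda>4\max|Q_{ij}|+2$ and put $G^\pm=\lambda^{qu\pm\alpha}$. Let
\[
\xi=(y,\,G^+,\,G^-,\,h),\qquad \pi=G^+G^-\cdot(4g,\,-1/G^+,\,-1/G^-,\,4).
\]
These are integer vectors of polynomial bit length, and $\pi_i\cdot(\xi_j-\xi_i)$ is a positive multiple of
\[
4Q_{ij}+2-\lambda^{q\Delta u+\Delta\alpha}-\lambda^{q\Delta u-\Delta\alpha}.
\]
This expression is negative if $\Delta u>0$, or if $\Delta u=0\neq\Delta\alpha$. If $\Delta u<0$, it is negative when $Q_{ij}<0$ and positive otherwise. If $\Delta u=\Delta\alpha=0$, it equals $4Q_{ij}$, which is non-zero for $i\ne j$.

So two observations form a digon exactly when they give different labels to a common variable, and every other arc increases $u$. The acyclic sets are therefore the sets that agree with a single labelling. Now apply Lemma~\ref{lem:prices}. \qed
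\end{proof}

That construction uses exponentially large numbers. One further commodity removes the need for them.

\begin{lemma}\label{lem:five}
Given an instance of {\sc max 2-csp}, put $R=2N^2q^3+1$. We can construct in polynomial time a five-commodity data-set $S$, with $\Phi\le(Nq)^{O(1)}$, such that $R^2\val\le\HM(S)<R^2(\val+1)$.
\end{lemma}
\begin{proof}
Number the variables on each side from $0$ to $N-1$. Take a grid with rows $r$ and columns $c$ in $\{0,\dots,RN-1\}$. Divide the rows, and likewise the columns, into $R$ \emph{periods} of $N$ consecutive indices. In the cell $(r,c)$, place one observation for each constraint on $u=r\bmod N$ and $v=c\bmod N$ and each of its allowed pairs $(\alpha,\beta)$. Number the observations by $\iota=1,\dots,n$.

Put $C=2nRN$ and $M=4CRNq$. We arrange that
\begin{equation}\label{eq:five}
a=-M(\Delta c)^2\Delta r-C(\Delta c\,\Delta\alpha+\Delta r\,\Delta\beta)+n\big((\Delta c)^2+(\Delta r)^2\big)+\Delta\iota.
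\end{equation}
Indeed, expanding shows that \eqref{eq:five} equals $\pi_i\cdot(\xi_j-\xi_i)$ for
\begin{align*}
\xi&=\big(Mc^2+C\beta,\ \ 2Mcr+C\alpha,\ \ c,\ \ r,\ \ -Mc^2r-Cc\alpha-Cr\beta+nc^2+nr^2+\iota\big),\\
\pi&=\big(r,\ \ c,\ \ C\alpha-2Mcr-2nc,\ \ C\beta-Mc^2-2nr,\ \ 1\big).
\end{align*}
So Lemma~\ref{lem:prices} applies, with entries of polynomial size.

The arcs can be read from \eqref{eq:five}.
\begin{itemize}
\item If both row and column differ, the first term dominates, and there is a single arc towards the later row.
\item Observations in the same row and different columns form a digon if $\Delta c\,\Delta\alpha>0$, and are otherwise non-adjacent.
\item Observations in the same column and different rows form a digon if $\Delta r\,\Delta\beta>0$, and are otherwise non-adjacent.
\item Within a cell, the arcs form a transitive tournament.
\end{itemize}
Hence a set is acyclic exactly when it contains no digon. In particular, the $R^2\val$ observations that agree with an optimal labelling form an acyclic set.

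Conversely, take any acyclic set. Along each row, its labels $\alpha$ never increase from one cell to a later cell. So in each row at most $q-1$ column periods contain two different labels $\alpha$. Delete the observations of the row in those periods. A row has at most $Nq^2$ observations per period, so over all rows we delete at most $RN^2q^3$. Do the same for the columns and the labels $\beta$.

Now consider the block formed by one row period and one column period. In it, each row uses at most one label $\alpha$ and each column at most one label $\beta$. So at most $\val$ observations of the set remain there. As there are $R^2$ blocks, the original set had size at most $R^2\val+2RN^2q^3<R^2(\val+1)$. \qed
\end{proof}

Further commodities can be added with quantity zero. So Lemmas~\ref{lem:four} and~\ref{lem:five} give our last result.

\begin{theorem}\label{thm:csp}
Assume the Projection Games Conjecture. There is a $\delta>0$ such that {\sc maximum rational subset} is NP-hard to approximate within $n^\delta$ for every $d\ge4$, and within $(n\Phi)^\delta$ for every $d\ge5$. In particular, unless $P=NP$, Theorem~\ref{thm:main} does not extend to five commodities. \qed
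\end{theorem}

\end{document}
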